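\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Fastest and slowest graphs for consensus among many strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haslegrave and Puljiz conjectured that the complete graph minimises the expected duration of their consensus process, and proved this for regular graphs and two strategies. We prove it for regular graphs and any number of strategies, and show that the minimiser is unique. We then disprove the unrestricted conjecture for every $p\neq1/2$: with many strategies, an irregular graph can be asymptotically twice as fast as $K_n$, and the factor two is best possible. Finally, we find the asymptotic maximum of the expected duration for every fixed $p\neq 1/2$ and every fixed number of strategies.

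\textit{AMS: 60J27; 60K35; 05C35.}
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected graph on a set $V$ of $n\geq2$ vertices, and give the vertices independent uniformly random strategies from $[m]=\{1,\ldots,m\}$, where $m\geq2$. A step of the process consists of sampling a uniformly random edge and making its ends agree: with probability $p$ both take the larger of their strategies, and otherwise both take the smaller. After some number $T$ of steps a single strategy $S$ remains. We ask which graphs make $\EE(T)$ smallest and which make it largest.

This process was introduced by Haslegrave and Puljiz \cite{HP}, who showed that the distribution of $S$ is the same for all $G$ and conjectured that $\EE(T)$ is minimised by $K_n$. They proved the conjecture when $G$ is regular and $m=2$ \cite[Theorem 2]{HP}, thereby settling a conjecture of Donnelly and Welsh \cite{DW} on the voter model. They also pointed out the obstacle for $m>2$. In that case $T$ is the maximum of $m-1$ dependent two-strategy times, and comparing their means does not compare the mean of their maximum. At the other extreme, they showed that for $p=0$ and $m=2$ the largest possible value of $\EE(T)$ is $(1+o(1))n^2\log n$ \cite[Theorems 7 and 12]{HP}.

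For $m=2$ the process is a version of the biased voter model of Williams and Bjerknes \cite{WB}, and on regular graphs it is a time change of the Moran process. D\'{\i}az, Goldberg, Richerby and Serna \cite{DGRS} gave a lower bound of order $n\log n$ and isoperimetric upper bounds for the Moran process on regular graphs. Tkadlec, Pavlogiannis, Chatterjee and Nowak \cite{TPCN} gave lower bounds on general graphs, where the two processes differ. The slowest graphs in the unbiased case were investigated by Iwamasa and Masuda \cite{IM}.

In Section \ref{regular} we remove the restriction $m=2$ from the theorem of Haslegrave and Puljiz. For all $n$, $m$ and $p$, the complete graph is the unique fastest regular graph, and it remains fastest if we condition on the winning strategy. The new ingredient is an exact identity: given that a strategy wins, the time it takes has the same distribution as if it had been favoured against all the others.

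In Section \ref{fast} we allow irregular graphs. For fixed $p\neq1/2$ we show, uniformly in $m$, that
\begin{align*}
\min_G\EE_G(T)&=\frac{n}{2\abs{1-2p}}\big(\log n+O(\log\log n)\big)\,,\\
\EE_{K_n}(T)&=\frac{n}{2\abs{1-2p}}\big(\log n+\log\min\{m,n\}+O(1)\big)\,.
\end{align*}
Thus the conjecture is false in general. For fixed $m$, on the other hand, we show that it holds up to an additive error $O(n)$. We do not decide whether it holds exactly for irregular graphs when $m=2$, or when $p=1/2$.

In Section \ref{slow} we extend the sharp upper bound of \cite{HP} to all fixed $m$ and $p\ne1/2$. For $p<1/2$ the result is
\[
\max_G\EE_G(T)=(1+o(1))\,\frac{m}{2(1-2p)^2}\Big(1-p+\frac{p}{m-1}\Big)\,n^2\log n\,.
\]

\section{The winning strategy and the fastest regular graph}\label{regular}

Reversing the order of the strategies replaces $p$ by $1-p$, so we assume throughout that $p\leq1/2$. Set
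\[
q=1-p\,,\qquad\lambda=p/q\,,\qquad\delta=q-p\,,
\]
with the convention $0^0=1$. We work in continuous time, sampling each edge at rate $1$, and write $\tau$ for the time of consensus. Then $T^*=e(G)\tau$ is a sum of $T$ independent exponential variables of mean $1$, which are independent of the discrete process. In particular $\EE(T)=\EE(T^*)=e(G)\EE(\tau)$, and the same holds conditionally on $S$.

In the \textit{two-strategy process} we write $A_t$ for the set of vertices playing the lower strategy, and $\PP_A$ for probabilities when $A_0=A$. Following \cite{HP}, we call an edge \textit{significant} if its ends disagree. Let $\partial A$ be the number of edges between $A$ and $V\setminus A$. The generator of the process is
\[
\LL f(A)=\sum_{\substack{u\in A,\ v\notin A\\ uv\in E(G)}}\big(qf(A\cup\{v\})+pf(A\setminus\{u\})-f(A)\big)\,.
\]
Whatever the graph, the successive values of $\abs{A_t}$ form a random walk which moves up with probability $q$ and down with probability $p$ until it reaches $0$ or $n$. From $k$ it ends at $n$ with probability $h(k)=(1-\lambda^k)/(1-\lambda^n)$, interpreted as $k/n$ if $\lambda=1$. Write $F_t(A)=\PP_A(A_t=V)$.

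For a state $\xi\in[m]^V$, let $V_l=V_l(\xi)$ be the set of vertices playing $l$, and let $N_l=N_l(\xi)$ be the number playing strategies lower than $l$. When $p\neq1/2$ the set playing $l$ need not evolve as a Markov chain, since $l$ is favoured against some opponents and not against others. Weighting by $\lambda^{N_l}$ removes this distinction.

\begin{lemma}\label{reduce}
For every connected graph, initial state $\xi$, strategy $l$ and time $t$,
\[
\PP_\xi(\tau\leq t,\ S=l)=\lambda^{N_l(\xi)}F_t(V_l(\xi))\,.
\]
\end{lemma}
\begin{proof}
For a function $f$ on subsets of $V$, define $\Phi f(\xi)=\lambda^{N_l(\xi)}f(V_l(\xi))$. Let $\mathcal G$ be the generator of the $m$-strategy process. We check that each edge $uv$ makes the same contribution to $\mathcal G\Phi f(\xi)$ as to $\Phi\LL f(\xi)$. Write $A=V_l(\xi)$ and $N=N_l(\xi)$, and note that
\begin{equation}\label{swap}
p\lambda^{N-1}=q\lambda^N\quad\text{and}\quad q\lambda^{N+1}=p\lambda^N\qquad\text{if }N\geq1\,.
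\end{equation}

If both ends are in $A$, both contributions vanish. If neither is, then $A$ cannot change, and $N$ changes only if one end plays a strategy below $l$ and the other a strategy above $l$. In that case $N$ increases by $1$ with probability $q$ and decreases by $1$ with probability $p$, which preserves the mean of $\lambda^N$ by \eqref{swap}. Again both contributions vanish.

Now suppose that $u\in A$ and $v\notin A$. If $\xi(v)>l$, then $N$ does not change, and the mean of $\Phi f$ after sampling $uv$ is
\[
\lambda^N\big(qf(A\cup\{v\})+pf(A\setminus\{u\})\big)\,,
\]
as required. If $\xi(v)<l$, this mean is
\[
p\lambda^{N-1}f(A\cup\{v\})+q\lambda^{N+1}f(A\setminus\{u\})\,,
\]
which is the same by \eqref{swap}.

Hence $\mathcal G\Phi=\Phi\LL$, and so $\ee^{t\mathcal G}\Phi=\Phi\ee^{t\LL}$. Apply this to the function $f(A)=\mathbf 1_{\{A=V\}}$, for which $\Phi f$ is the indicator of consensus on $l$.
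\end{proof}

\begin{remark}
Two special cases are familiar. For $p=1/2$ the lemma amounts to merging all the opponents of $l$, a standard device for the voter model (see e.g.\ \cite{RSG}). For $m=2$ it reflects the fact that reversing the bias in gambler's ruin does not alter the game once we condition on its outcome (see e.g.\ \cite{Stern}).
\end{remark}

Let $W=V_S(\xi)$ be the set of vertices which start with the eventual winner. Letting $t\to\infty$ in Lemma \ref{reduce}, and then dividing by the limit, gives
\begin{equation}\label{winner}
\PP(S=l\mid\xi)=\lambda^{N_l}h(\abs{V_l})\,,\qquad
\PP(\tau\leq t\mid\xi,S)=\frac{F_t(W)}{h(\abs W)}\,.
\end{equation}
By the first formula, the joint distribution of $S$ and $W$ does not depend on $G$. If the distribution of $\xi$ is invariant under permutations of $V$, then $W$ is uniformly distributed given $S$ and $\abs W$. By the second formula, given $S$ and $W$, the time $\tau$ is distributed as the duration of the two-strategy process started from $W$ and conditioned to end at $V$.

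We combine this with the estimate at the heart of \cite[Theorem 2]{HP}, whose proof we include for completeness.

\begin{lemma}[Haslegrave and Puljiz]\label{cut}
Let $G$ be $d$-regular, and start the two-strategy process from a uniformly random set of size $a_0$. Condition on the whole sequence $a_0,\ldots,a_r$ of sizes visited. Then the number $C_i$ of significant edges after $i$ jumps satisfies $\EE(C_i)\leq da_i(n-a_i)/(n-1)$.
\end{lemma}
\begin{proof}
Equality holds for $i=0$. The directions of the jumps are decided by independent coins, so under the conditioning each jump still uses a uniformly random significant edge. Suppose the bound holds for $i$, and let $B$ be whichever of the two strategy classes shrinks at the next jump. Its size $b$ is determined by the conditioning. If $b=1$ then $C_{i+1}=0$, so assume $b\geq2$.

A vertex $v\in B$ meeting $c_v$ significant edges is the one to leave with probability $c_v/C_i$, and then $C_{i+1}=C_i+d-2c_v$. Since $\sum_{v\in B}c_v^2\geq C_i^2/b$,
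\begin{align*}
\EE(C_{i+1})&\leq(1-2/b)\EE(C_i)+d\\
&\leq\frac{d(b-2)(n-b)}{n-1}+d=\frac{d(b-1)(n-b+1)}{n-1}\,.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a connected regular graph on $n$ vertices. For every $m\geq2$ and every $p$,
\[
\EE_G(T)\geq\EE_{K_n}(T)\,,
\]
with equality only if $G=K_n$. Moreover, for any initial distribution invariant under permutations of $V$, any $l$ with $\PP(S=l)>0$, and any non-decreasing convex $\varphi\colon[0,\infty)\to[0,\infty)$,
\[
\EE_G\big(\varphi(T^*)\mid S=l\big)\geq\EE_{K_n}\big(\varphi(T^*)\mid S=l\big)\,.
\]
\end{theorem}
\begin{proof}
We prove the second inequality first. By the discussion following \eqref{winner}, it suffices to compare the two-strategy processes started from a uniformly random set of a given size $a_0$ and conditioned to end at $V$. Condition further on the sizes $a_0,\ldots,a_r$, whose distribution does not depend on the graph. Then
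\[
T^*=\sum_{i<r}Z_i\,\frac{e(G)}{C_i}\,,
\]
where the $Z_i$ are exponential variables of mean $1$, independent of each other and of the $C_i$. If $G$ is $d$-regular, Jensen's inequality and Lemma \ref{cut} give
\begin{equation}\label{jensen}
\EE\Big(\frac{e(G)}{C_i}\Big)\geq\frac{dn}{2\EE(C_i)}\geq\frac{n(n-1)}{2a_i(n-a_i)}\,.
\end{equation}
Applying Jensen's inequality again,
\[
\EE\big(\varphi(T^*)\mid Z_0,\ldots,Z_{r-1}\big)\geq\varphi\bigg(\sum_{i<r}Z_i\,\frac{n(n-1)}{2a_i(n-a_i)}\bigg)\,.
\]
The sum on the right has exactly the distribution of $T^*$ on $K_n$, so the second inequality follows by averaging.

Taking $\varphi(x)=x$ and averaging over $l$ gives the first inequality. For the uniform initial distribution, $\abs W=2$ with positive probability. If $G\neq K_n$ then $n>2$, and when $a_0=2$ the variable $C_0$ takes both of the values $2d-2$ and $2d$. In that case \eqref{jensen} is strict for $i=0$, so $\EE_G(T)>\EE_{K_n}(T)$.
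\end{proof}

\section{Lower bounds and graphs faster than the complete graph}\label{fast}

From now on $p<1/2$ is fixed. In this section implied constants depend only on $p$, and in particular not on $m$. Note that $h(k)\geq1-\lambda\geq\delta$ for $k\geq1$. We write $H_k$ for the $k$th harmonic number.

We begin by estimating the time taken on $K_n$. This needs some standard facts about the walk of sizes. Started at $k$, where $0<k<n$, it never returns to $k$ with probability
\[
q\,\frac{1-\lambda}{1-\lambda^{n-k}}+p\,\frac{\lambda^{k-1}-\lambda^k}{1-\lambda^k}\,,
\]
so its expected number of visits to $k$ is
\[
g_k=\frac{(1-\lambda^k)(1-\lambda^{n-k})}{\delta(1-\lambda^n)}\,,\qquad\text{and}\qquad
1-\lambda^k-\lambda^{n-k}\leq\delta g_k\leq1\,.
\]
If it is started at $a\geq1$ and conditioned to end at $n$, the expected number of visits is $\nu_{a,k}=\PP_a(\text{hit }k)\,g_kh(k)/h(a)$. Therefore
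\begin{equation}\label{visits}
\nu_{a,k}=g_k\quad(k\geq a)\,,\qquad\nu_{a,k}\leq\lambda^{a-k}/\delta\quad(k<a)\,.
\end{equation}
We also need to know that $W$ is rarely very large. Splitting $[m]$ into two parts of size at most $2m/3$ and applying Hoeffding's inequality to each gives
\begin{equation}\label{large}
\PP(\abs W>3n/4)\leq2\ee^{-n/72}\,.
\end{equation}

\begin{lemma}\label{complete}
$\EE_{K_n}(T)=\frac{n}{2\delta}\big(\log n+\log\min\{m,n\}+O(1)\big)$.
\end{lemma}
\begin{proof}
A visit to size $k$ has mean duration $1/(k(n-k))\leq1/(n-1)$. By \eqref{winner} and \eqref{visits},
\[
\EE\big(\tau\bigm|\abs W=a\big)=\sum_{k=a}^{n-1}\frac{1}{\delta k(n-k)}+O\Big(\frac1n\Big)=\frac{\log(n/a)+H_{n-a}+O(1)}{\delta n}\,.
\]
By \eqref{large}, $\EE(H_{n-\abs W})=\log n+O(1)$. It remains to show that
\begin{equation}\label{logW}
\EE(\log\abs W)=\log\max\{1,n/m\}+O(1)\,.
\end{equation}
From \eqref{winner} we have
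\[
\EE\abs W\leq\sum_{l=1}^m\EE\big(\abs{V_l}\lambda^{N_l}\big)=\frac nm\sum_{l=1}^m\Big(1-\frac{(1-\lambda)(l-1)}m\Big)^{n-1}=O(1+n/m)
\]
and
\begin{equation}\label{onewins}
\PP(S\neq1)\leq\EE\big(\lambda^{\abs{V_1}}\big)\leq\ee^{-(1-\lambda)n/m}\,.
\end{equation}
The Chernoff bound gives $\PP(\abs{V_1}<n/(2m))\leq\ee^{-n/(8m)}$, so
\[
\EE(1/\abs W)\leq2m/n+\ee^{-n/(8m)}+\ee^{-(1-\lambda)n/m}=O(m/n)\,.
\]
Now \eqref{logW} follows from $\abs W\geq1$ and $-\log\EE(1/\abs W)\leq\EE(\log\abs W)\leq\log\EE\abs W$.
\end{proof}

For $p=0$ and a single initial vertex playing the lowest strategy, this calculation is the familiar one for the flooding time of a complete graph \cite{Janson}. The term $\log\min\{m,n\}$ accounts for the growth of the winner to a positive fraction of the graph, and the term $\log n$ for the removal of its last opponents. We next show, by comparison with a branching process, that no graph can avoid the latter term. Let
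\[
\zeta(s)=\frac{\delta}{q\ee^{\delta s}-p}\qquad(s\geq0)\,.
\]
Then $\zeta(0)=1$ and $\zeta'=-\zeta(\delta+p\zeta)$. So $\zeta$ is a decreasing convex bijection from $[0,\infty)$ to $(0,1]$, and $\zeta(s)\geq\delta\ee^{-\delta s}$.

\begin{lemma}\label{branch}
Let $G$ have average degree $\bar d$, and let $A$ be a uniformly random set of $n-b$ vertices. Then $\EE(F_t(A))\leq(1-\zeta(\bar dt))^b$.
\end{lemma}
\begin{proof}
Consider the branching process in which a particle at $v$ dies at rate $q\deg(v)$ and places a child on each neighbour of $v$ at rate $p$. Let $z_v(t)$ be the probability that the process started from one particle at $v$ survives until time $t$. Then $z_v(0)=1$, $0<z_v(t)<1$ for $t>0$, and the backward equation is
\[
z_v'=\sum_{w\sim v}\big(pz_w(1-z_v)-qz_v\big)\,.
\]
Set $P_t(A)=\prod_{v\notin A}(1-z_v(t))$, so that $P_0=F_0$. For $t>0$,
\[
\frac{\partial_tP_t(A)}{P_t(A)}=\sum_{v\notin A}\sum_{w\sim v}\Big(\frac{qz_v}{1-z_v}-pz_w\Big)\,,
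\]
and $\LL P_t(A)/P_t(A)$ is the same sum restricted to $w\in A$. The remaining terms come in pairs, one pair for each edge $vw$ with both ends outside $A$, and such a pair has sum at least $\delta(z_v+z_w)\geq0$. Thus $\partial_tP_t\geq\LL P_t$. It follows that $\ee^{(t-s)\LL}P_s$ is non-decreasing in $s\in[0,t]$, and hence $F_t\leq P_t$.

To estimate the $z_v$, define $s_v(t)$ by $\zeta(s_v(t))=z_v(t)$, so that $s_v(0)=0$. Using
\[
qz_v-pz_w(1-z_v)=z_v(\delta+pz_v)+p(1-z_v)(z_v-z_w)\,,
\]
we obtain
\[
s_v'=\deg(v)+p\,\psi(z_v)\sum_{w\sim v}(z_v-z_w)\,,\qquad\text{where }\psi(z)=\frac{1-z}{z(\delta+pz)}\,.
\]
Since $\psi$ is decreasing on $(0,1]$,
\[
\sum_vs_v'=n\bar d+p\sum_{vw\in E(G)}\big(\psi(z_v)-\psi(z_w)\big)(z_v-z_w)\leq n\bar d\,.
\]
So the average of the $s_v(t)$ is at most $\bar dt$. As $\zeta$ is convex and decreasing, the average of the $z_v(t)$ is at least $\zeta(\bar dt)$. Finally, Maclaurin's inequality for elementary symmetric means gives
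\[
\EE(P_t(A))\leq\Big(\frac1n\sum_v(1-z_v(t))\Big)^b\leq\big(1-\zeta(\bar dt)\big)^b\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{lower}
For every connected graph $G$ on $n$ vertices and every $m\geq2$,
\[
\EE_G(T)\geq\frac n{2\delta}\big(\log n-O(1)\big)\,.
\]
\end{theorem}
\begin{proof}
Let $a\leq3n/4$ and $y\geq0$. By \eqref{winner} and Lemma \ref{branch},
\[
\PP\big(\delta\bar d\tau\leq\log n-y\bigm|\abs W=a\big)\leq\delta^{-1}\exp(-\delta\ee^y/4)\,.
\]
The right-hand side is integrable over $y\geq0$, so $\EE(\delta\bar d\tau\mid\abs W=a)\geq\log n-O(1)$. By \eqref{large}, the same bound holds without the conditioning. The result follows because $\EE(T)=n\bar d\,\EE(\tau)/2$.
\end{proof}

The other term in Lemma \ref{complete} can be almost entirely avoided. We plant a clique in a sparser, nearly regular graph. The clique contains only a small fraction of the edges, so it hardly delays the end of the process. However, its vertices have degrees far above the average, so the winner multiplies very quickly there.

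\begin{theorem}\label{planted}
For all sufficiently large $n$ there is a connected graph $G$ on $n$ vertices such that, for every $m$ and every initial state,
\[
\EE_G(T)\leq\frac n{2\delta}\big(\log n+5\log\log n+O(1)\big)\,.
\]
\end{theorem}
\begin{proof}
Write $L=\log n$, $\eps=L^{-3}$ and $D=\eps n$, and fix a set $Q$ of $s=\lfloor n/L^2\rfloor$ vertices. Choose a graph $G_0$ on $V$ in which
\begin{enumerate}
\item[(a)] every set $A$ of size $k$ satisfies $\abs{\partial A-\eps k(n-k)}\leq\eps k(n-k)/L$;
\item[(b)] every vertex outside $Q$ has at least $\eps s/2$ neighbours in $Q$.
\end{enumerate}
The binomial random graph with edge probability $\eps$ has these properties with high probability. Indeed, by the Chernoff bound, each of the at most $n^k$ sets of size $k\leq n/2$ violates (a) with probability at most $2\exp(-kn/(6L^5))$, and each vertex violates (b) with probability at most $\exp(-\eps s/8)$. By (a), $G_0$ is connected and has maximum degree at most $(1+1/L)D\leq2D$. Form $G$ by adding all missing edges inside $Q$, so that $e(G)\leq(1+2/L)Dn/2$.

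By \eqref{winner}, it suffices to show that the two-strategy process on $G$, started from any non-empty set and conditioned to end at $V$, has expected duration at most $(L+5\log L+O(1))/(\delta D)$.

For small and large sizes we use only the expansion of $G_0$, in the manner of \cite{DGRS}. By \eqref{visits} and (a), the expected time spent at size $k$ is at most
\[
\frac{1}{\delta(1-1/L)\eps k(n-k)}=\frac{1+O(1/L)}{\delta D}\Big(\frac1k+\frac1{n-k}\Big)\,.
\]
The sizes $k<L^3$ therefore contribute at most $(3\log L+O(1))/(\delta D)$, and the sizes $k>s/4$ at most $(L+2\log L+O(1))/(\delta D)$.

It remains to show that the expected time spent at sizes in $[L^3,s/4]$ is $O(1/D)$. The event on which we conditioned has probability at least $\delta$, so we may prove this for the unconditioned process. Let $\sigma$ be the first time that $A_t=\emptyset$ or $\abs{A_t}\geq s/2$. After $\sigma$, each size in the range is visited at most $\lambda^{s/4}/\delta$ times in expectation, and each visit has mean duration at most $1$. These visits contribute at most $n\lambda^{s/4}/\delta=o(1/D)$.

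To bound the time before $\sigma$, consider a set $A$ with $\abs A<s/2$ and put $j=\abs{A\cap Q}$. Then $j$ increases at rate $qX$ and decreases at rate $pY$, where $X$ counts the edges from $A$ to $Q\setminus A$ and $Y$ counts those from $A\cap Q$ to $V\setminus A$. We have
\[
X\geq j(s-j)\geq js/2\,,\qquad Y\leq j(s-j)+2Dj\leq(1+4D/s)X\,.
\]
Let $c=\lceil2/\delta\rceil$ and $f(A)=H_{j+c}$. Since $p/c\leq\delta/4$ and $D/s\to0$, for large $n$
\begin{align*}
\LL f(A)&=\frac{qX}{j+c+1}-\frac{pY}{j+c}\\
&\geq\frac{X}{j+c+1}\Big(q-p\Big(1+\frac1c\Big)\Big(1+\frac{4D}s\Big)\Big)\geq\frac{\delta X}{2(j+c+1)}\,.
\end{align*}
In particular $\LL f(A)\geq0$. If also $\abs A\geq L^3$, then $\LL f(A)\geq\delta s/(4(c+2))$. For $j\geq1$ this follows from $X\geq js/2$, and for $j=0$ property (b) gives $X\geq L^3\eps s/2=s/2$.

By Dynkin's formula,
\[
\EE\int_0^\sigma\LL f(A_t)\,\mathrm dt=\EE\big(f(A_\sigma)\big)-f(A_0)\leq H_{n+c}=O(L)\,.
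\]
Hence the expected time before $\sigma$ for which $\abs{A_t}\geq L^3$ is $O(L/s)=O(1/D)$, as required.
\end{proof}

Comparing Lemma \ref{complete} with Theorems \ref{lower} and \ref{planted}, we have proved the following.

\begin{theorem}\label{false}
Fix $p\neq1/2$, and take minima over connected graphs on $n$ vertices.
\begin{enumerate}
\item[(i)] There is a constant $C=C(p)$ such that $K_n$ does not minimise $\EE(T)$ whenever $n\geq C$ and $m\geq C(\log n)^5$.
\item[(ii)] For fixed $m$, we have $\min_G\EE_G(T)\geq\EE_{K_n}(T)-O_m(n)$.
\item[(iii)] Uniformly in $m$, as $n\to\infty$,
\[
\frac{\EE_{K_n}(T)}{\min_G\EE_G(T)}=1+\frac{\log\min\{m,n\}}{\log n}+o(1)\,.
\]
\end{enumerate}
\end{theorem}

\section{Upper bounds and the slowest graphs}\label{slow}

The upper bound in \cite{HP} comes from a coupon collector argument, which uses the fact that for $p=0$ no vertex ever abandons the lower strategy. For general $p$ we use instead the self-duality of the biased voter model. This is a known relation, of the type studied by Sudbury and Lloyd \cite{SL}, and we include its short verification.

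\begin{lemma}\label{dual}
Suppose that $A_0$ contains each vertex independently with probability $\rho$, and let $x=1-\rho+\rho\lambda$. Then $\EE(\lambda^{\abs{A_t\cap B}})=\EE_B(x^{\abs{A_t}})$ for every $B\subseteq V$.
\end{lemma}
\begin{proof}
Apply $\LL$ to $\lambda^{\abs{A\cap B}}$ as a function of $A$. Since $q\lambda^2+p=\lambda$, an edge $e$ contributes nothing unless $\abs{A\cap e}=\abs{B\cap e}=1$. In that case it contributes
\[
\lambda^{\abs{(A\cap B)\setminus e}}\big(q\lambda+p-\lambda^{\abs{A\cap B\cap e}}\big)\,.
\]
This is symmetric in $A$ and $B$, so $\LL$ has the same effect on either argument. Exponentiating gives $\EE_A(\lambda^{\abs{A_t\cap B}})=\EE_B(\lambda^{\abs{A\cap A_t}})$, and the result follows by averaging over $A$.
\end{proof}

For $0<\rho<1$ we have $\lambda<x<1$, and $\LL x^{\abs A}=-\kappa\,(\partial A)\,x^{\abs A}$, where
\begin{equation}\label{kappa}
\kappa=\kappa(\rho)=1-qx-\frac px=\frac{q(1-x)(x-\lambda)}x=\delta^2\Big(\frac q\rho+\frac p{1-\rho}\Big)^{-1}\,.
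\end{equation}

\begin{lemma}\label{edge}
In the setting of Lemma \ref{dual}, with $0<\rho<1$, any given edge is significant at time $t$ with probability at most $2\delta^{-2}\ee^{-\kappa t}$.
\end{lemma}
\begin{proof}
Write $R_t(B)=\EE_B(x^{\abs{A_t}})$. Since $\kappa>0$, this decreases with $t$ to the limit $R_\infty(B)=\EE_B(x^{\abs{A_\tau}})$. Before time $\tau$ we have $\partial A_t\geq1$, so $\ee^{\kappa\min\{t,\tau\}}x^{\abs{A_t}}$ is a supermartingale. Therefore
\begin{equation}\label{decay}
0\leq R_t(B)-R_\infty(B)\leq\EE_B\big(x^{\abs{A_t}}\mathbf 1_{\{\tau>t\}}\big)\leq\ee^{-\kappa t}\,.
\end{equation}
For $i,j\in\{0,1\}$, the expression $\lambda^i+\lambda^j-2p-2q\lambda^{i+j}$ equals $0$ if $i=j$ and $\delta^2/q$ otherwise. By Lemma \ref{dual}, the probability that $uv$ is significant at time $t$ is thus
\[
\frac q{\delta^2}\Big(R_t(\{u\})+R_t(\{v\})-2p-2qR_t(\{u,v\})\Big)\,.
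\]
This tends to $0$ as $t\to\infty$. Subtracting the limit term by term and using \eqref{decay} completes the proof.
\end{proof}

The lower bound in our last theorem is attained by the \textit{jellyfish} graphs of \cite{HP}, which are cliques with pendant paths attached.

\begin{theorem}\label{upper}
Fix $p<1/2$ and $m\geq2$, and let $\beta=\frac m{\delta^2}\big(q+\frac p{m-1}\big)$. Every connected graph $G$ on $n$ vertices satisfies
\[
\EE_G(T)\leq\beta\,e(G)\big(\log(2mn/\delta^2)+1\big)\,.
\]
The maximum of $\EE_G(T)$ over all such graphs is $(\beta/2+o(1))n^2\log n$.
\end{theorem}
\begin{proof}
As observed in \cite{HP}, for each $l<m$ the set of vertices playing strategies at most $l$ is a two-strategy process. Its initial density is $\rho=l/m$. By \eqref{kappa}, $1/\kappa(\rho)$ is convex in $\rho$. Since $q\geq p$, its maximum on $[1/m,1-1/m]$ is $1/\kappa(1/m)=\beta$.

Fix a spanning tree of $G$. If $\tau>t$, then some edge of the tree is significant at time $t$ in one of these $m-1$ processes. Lemma \ref{edge} gives
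\[
\PP(\tau>t)\leq\min\big\{1,\,2mn\delta^{-2}\ee^{-t/\beta}\big\}\,,
\]
and integrating over $t$ proves the upper bound.

For the lower bound, write $L=\log n$. Let $G$ consist of $M=\lfloor n/L^3\rfloor$ disjoint paths of $\ell=\lceil L^2\rceil$ vertices each and a clique on the remaining vertices, with one end of each path joined by an edge to the clique. Call the other end its \textit{tip}. Then $e(G)=(1-o(1))n^2/2$, so it is enough to show that with high probability $\tau>t$, where $t=\beta(L-4\log L)$. By \eqref{onewins}, $S=1$ with high probability. We therefore need only find a tip which is not playing $1$ at time $t$.

First run the process on a single isolated path, with tip $v$. Let $A_t$ be the set playing $1$, so that $\rho=1/m$ and $\kappa=1/\beta$. The two-strategy process started from $\{v\}$ always occupies an initial segment of the path. Its size $Y_t$ is a walk started at $1$, moving up at rate $q$ and down at rate $p$, and absorbed at $0$ and $\ell$. Since $\EE(\lambda^{Y_t})=\lambda$, Lemma \ref{dual} gives
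\[
(1-\lambda)\PP(v\notin A_t)=\EE\big(x^{Y_t}-\lambda^{Y_t}\big)\geq(1-\lambda/x)\,\EE\big(x^{Y_t}\mathbf 1_{\{0<Y_t<\ell\}}\big)\,.
\]
For the walk without absorption, changing measure by the martingale $\ee^{\kappa t}x^{Y_t-1}$ replaces the rates by $qx$ and $p/x$. So the last expectation is $x\ee^{-\kappa t}$ times the probability that this new walk avoids $0$ and $\ell$ until time $t$. We have $x\geq(1+\lambda)/2>\sqrt\lambda$, so the new walk never reaches $0$ with probability $1-\lambda/x^2>0$. It reaches $\ell$ by time $t=O(L)$ with probability $o(1)$. Consequently
\[
\PP(v\notin A_t)=\Omega(\ee^{-t/\beta})=\Omega(L^4/n)\,.
\]
Among $M$ independent isolated paths, the probability that every tip plays $1$ at time $t$ is therefore at most $\ee^{-\Omega(L)}$.

Couple these isolated paths with the paths of $G$, using the same initial strategies, sampling times and choices of higher or lower strategy. A discrepancy can reach a given tip by time $t$ only if the $\ell$ edges leading to it from the clique are sampled in order by then. This has probability at most $t^\ell/\ell!\leq(\ee t/\ell)^\ell=o(1/n)$. So with high probability all tips have the same strategies in the two systems, and some tip of $G$ is not playing $1$ at time $t$.
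\end{proof}

For $p=0$ and $m=2$ we have $\beta=2$, which recovers the maximum $(1+o(1))n^2\log n$ found in \cite{HP}.

\begin{thebibliography}{10}

\bibitem{DGRS}
J.~D\'{\i}az, L.~A. Goldberg, D.~Richerby and M.~Serna, Absorption time of the Moran process, \textit{Random Structures Algorithms} \textbf{49} (2016), 137--159.

\bibitem{DW}
P.~Donnelly and D.~Welsh, Finite particle systems and infection models, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{94} (1983), 167--182.

\bibitem{HP}
J.~Haslegrave and M.~Puljiz, Reaching consensus on a connected graph, \textit{J. Appl. Probab.} \textbf{54} (2017); arXiv:1511.05435.

\bibitem{IM}
Y.~Iwamasa and N.~Masuda, Networks maximizing the consensus time of voter models, arXiv:1404.6360 (2014).

\bibitem{Janson}
S.~Janson, One, two and three times $\log n/n$ for paths in a complete graph with random weights, \textit{Combin. Probab. Comput.} \textbf{8} (1999), 347--361.

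\bibitem{RSG}
L.~Ramirez, M.~San Miguel and T.~Galla, Local and global ordering dynamics in multi-state voter models, arXiv:2207.05465 (2022).

\bibitem{Stern}
F.~Stern, Conditional expectation of the duration in the classical ruin problem, \textit{Math. Mag.} \textbf{48} (1975), 200--203.

\bibitem{SL}
A.~Sudbury and P.~Lloyd, Quantum operators in classical probability theory: II. The concept of duality in interacting particle systems, \textit{Ann. Probab.} \textbf{23} (1995), 1816--1830.

\bibitem{TPCN}
J.~Tkadlec, A.~Pavlogiannis, K.~Chatterjee and M.~A. Nowak, Population structure determines the tradeoff between fixation probability and fixation time, \textit{Commun. Biol.} \textbf{2} (2019), 138.

\bibitem{WB}
T.~Williams and R.~Bjerknes, Stochastic model for abnormal clone spread through epithelial basal layer, \textit{Nature} \textbf{236} (1972), 19--21.

\end{thebibliography}

\end{document}
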